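# Higher pentagonal tensors and the rational homotopy type of Poincaré duality algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Liu proved that, for a CDGA with Poincaré duality and vanishing Bianchi–Massey tensor, the pentagonal tensor vanishes exactly when the fourth Harrison obstruction does. We extend this to every arity, remove the vanishing hypothesis, and compare arbitrary pairs of CDGAs. Our main theorem says that cochain choices of length at most $k$, together with the orientation, determine the minimal $C_\infty$-model through arity $2k$. The bound $2k$ is sharp. As an application we classify $(n-1)$-connected rational Poincaré duality spaces of dimension at most $(2k+2)(n-1)+2$. The case $k=2$ proves a conjecture of Nagy and Nordström and extends it from dimension $5n-2$ to $6n-4$.

## 1. Introduction

We work over a field $\Bbbk$ of characteristic zero. Statements about spaces or the Bianchi–Massey tensor are over $\mathbb Q$.

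Fix a finite-dimensional graded commutative algebra $H$ with $H^0=\Bbbk$, satisfying Poincaré duality for an orientation $\varepsilon:H^N\to\Bbbk$. Extend $\varepsilon$ by zero to other degrees. A *marked CDGA* is a nonnegatively graded unital CDGA $A$ with an algebra isomorphism $H^*(A)\cong H$. Two marked CDGAs are *equivalent* if a zigzag of marking-preserving quasi-isomorphisms joins them.

Write $A\sim_rB$ if the minimal $C_\infty$-models of $A$ and $B$ can be chosen with the same operations $m_3,\dots,m_r$. If $A\sim_{r-1}H$, the next obstruction to formality is the Harrison class $\kappa_r(A)=[m_r]\in H^{r,2-r}_{\rm Harr}(H,H)$.

### 1.1. Previous results

Let $\mathcal F_A$ be the Bianchi–Massey tensor. Let $\mathcal T_c$ and $\mathcal P_c$ be the uniform triple product and the pentagonal tensor of a cochain choice $c$; they are recalled in §4.

* Crowley and Nordström [CN] proved that $H$ and $\mathcal F$ classify closed $(n-1)$-connected manifolds of dimension at most $5n-3$ up to rational homotopy. They also showed that $\mathcal F_A=0$ if and only if $\mathcal T_c=0$ for some $c$ [CN, Lemma 2.8]. Fiorenza and Lê [FL] compared $\mathcal F$ with $\kappa_3$.
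* Nagy and Nordström [NN] introduced $\mathcal P$ and proved that $\mathcal F$ and $\mathcal P$ decide formality up to dimension $5n-2$. They conjectured that in this range, when $\mathcal F=0$, a cohomology isomorphism is realized by a rational homotopy equivalence exactly when it intertwines $\mathcal P$ [NN, Conjecture 1.9]. They expected a similar picture up to dimension $6n-4$, possibly after adding another invariant.
* Lê [Lê] developed the obstruction theory for comparing minimal models arity by arity. She asked how it encodes $\mathcal P$, including when $\mathcal F\ne0$ [Lê, §7].
* Yang and Liu [YL, Theorem 1.2] proved that if $\mathcal F_A=0$, then $\mathcal P_A=0\iff\varepsilon\mathcal P_A=0\iff\kappa_4(A)=0$. They mention a fifth-order comparison without stating or proving it, and leave general arity open [YL, §5].

### 1.2. New results

Let $Q=\Lambda(U_1\oplus U_2\oplus\cdots)$ be the bar–cobar algebra of $H$, where $U_w$ consists of words of length $w$ in $H^{>0}$ modulo shuffles. Put $Q_{\le k}=\Lambda(U_1\oplus\dots\oplus U_k)$, and let $F_p$ denote the span of monomials with at most $p$ letters.

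A *$k$-system* $(m,\varphi)$ in $A$ is a minimal $C_\infty$-model of $A$ together with its morphism to $A$, both truncated at arity $k$. We view it as a CDGA map $\varphi:(Q_{\le k},d_m)\to A$; see §2. A $2$-system is the same as a cochain choice.

**Theorem A (doubling).** *Let $2\le k<r\le2k$. Let $(m,\varphi)$ and $(m,\psi)$ be $k$-systems with the same structure $m$ in marked CDGAs $A$ and $B$. The following are equivalent.*

1. *$\varphi_*=\psi_*$ as maps $H^*(F_{r+1}Q_{\le k},d_m)\to H$.*
2. *$\varepsilon\varphi_*=\varepsilon\psi_*$ on $H^N(F_{r+1}Q_{\le k},d_m)$.*
3. *The two systems extend to $r$-systems with the same structure.*
4. *For every extension of $(m,\varphi)$ to an $r$-system $(\tilde m,\tilde\varphi)$, the map $\psi$ extends to an $r$-system with structure $\tilde m$.*

This gives a complete invariant of $\sim_r$ that uses only cochains of length at most $\lceil r/2\rceil$ (Corollary 3.2). The case $k=2$ answers Lê's question with no hypothesis on $\mathcal F$.

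**Theorem B.** *Cochain choices $c$ in $A$ and $c'$ in $B$ extend to minimal models with the same $m_3$ and $m_4$ if and only if $\mathcal T_c=\mathcal T_{c'}$ and $\varepsilon\mathcal P_c=\varepsilon\mathcal P_{c'}$. In that case $\mathcal P_c=\mathcal P_{c'}$ in all degrees.*

In §5 we define, for every $r\ge4$, an explicit relation space $\mathcal D_r$ depending only on $H$. We also define *$r$-normalized* systems, which generalize the condition $\mathcal T_c=0$.

**Theorem C.** *Let $r\ge4$. A marked CDGA $A$ has an $r$-normalized $\lceil r/2\rceil$-system $\varphi$ if and only if $A\sim_{r-1}H$. In that case the tensor*
$$\mathcal P_r(A):\mathcal D_r\to H,\qquad z\mapsto[\varphi(z)],$$
*is independent of $\varphi$. If also $B\sim_{r-1}H$, then*
$$\mathcal P_r(A)=\mathcal P_r(B)\iff\varepsilon\mathcal P_r(A)=\varepsilon\mathcal P_r(B)\iff A\sim_rB\iff\kappa_r(A)=\kappa_r(B).$$

Here $\mathcal P_4$ is the normalized pentagonal tensor, and $\mathcal P_r(H)=0$. The main theorem of [YL] is the case $r=4$, $B=H$.

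Call $H$ *$(n-1)$-connected* if $H^i=0$ for $0<i<n$. We always take $n\ge2$. In the next theorem $G_k$ is a finite-dimensional unipotent group depending only on $H$ and $k$.

**Theorem D.** *Let $k\ge2$, and let $H$ be $(n-1)$-connected with $N\le(2k+2)(n-1)+2$. Then $A\mapsto(m,\varepsilon\varphi_*)$ induces a bijection from equivalence classes of marked CDGAs to $G_k$-orbits of pairs $(m,\tau)$. Here $m$ is a $k$-structure and $\tau:H^N(Q_{\le k},d_m)\to\Bbbk$ is any linear functional extending $\varepsilon$.*

**Corollary E.** *Let $X$ and $Y$ be closed, simply connected, rationally $(n-1)$-connected manifolds of dimension $N\le6n-4$. Let $f:H^*(X;\mathbb Q)\to H^*(Y;\mathbb Q)$ be an algebra isomorphism.*

1. *$f$ is realized by a rational homotopy equivalence if and only if there are cochain choices for which $f$ intertwines both $\mathcal T$ and $\mathcal P$.*
2. *If $\mathcal F_X=\mathcal F_Y=0$, this happens if and only if $f$ intertwines the normalized pentagonal tensors.*
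3. *For $(n-1)$-connected $H$ with $N\le6n-4$, the map $A\mapsto\varepsilon\mathcal P_A$ is a bijection from equivalence classes of marked CDGAs with $\mathcal F_A=0$ to the dual of the pentagonal domain $\mathcal D^{N+2}(H)$.*

Part 2 contains [NN, Conjecture 1.9]. Part 1 shows that no further invariant is needed up to dimension $6n-4$.

**Theorem F (sharpness).** *Let $k\ge2$ and $r>2k$, and let $n\ge3$ be odd. There are an $(n-1)$-connected $H$ of dimension $N=(r+1)(n-1)+3$ and a marked CDGA $A$ with the following properties.*

* *$A\sim_{r-1}H$ and $\kappa_r(A)\ne0$.*
* *$A$ and $H$ have $(r-1)$-systems with $m_3=\dots=m_{r-1}=0$ that induce the same map on all of $H^*(Q_{\le k})$.*

*Over $\mathbb Q$, the algebra $A$ models a closed simply connected manifold.*

So the bound $2k$ in Theorem A is optimal, as is the length $\lceil r/2\rceil$ in Theorem C for $r\ge5$. Taking $r=2k+1$ shows that the dimension bounds in Theorem D and Corollary E are optimal for odd $n$.

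**Sources of the ideas.** The use of $Q$ and its weight filtration in this problem, and the description of the pentagonal domain inside $Q$, are from [YL]. Using Poincaré duality to produce a module retraction is an idea from [MSZ]. The doubling of length parallels the Igusa–Orr computation of $H_3$ of free nilpotent groups [IO]. The main new step is to observe that extension from arity $k$ to arity $2k$ is a single linear problem, and to identify its obstruction inside $F_{2k+1}Q_{\le k}$.

## 2. Structures and systems

We use the standard bar–cobar description of $C_\infty$-algebras [K], [LV, Chapters 10–11], with the sign conventions of [YL, §§2.4, 3.1].

Put $\bar H=H^{>0}$. Let $L=\bigoplus_{w\ge1}L_w$ be the cofree conilpotent Lie coalgebra on $\bar H[1]$, and set $U_w=L_w[-1]$. A word $[x_1|\cdots|x_w]\in U_w$ has degree $1+\sum(|x_i|-1)$ and *weight* $w$. Weight is additive on products, and $F_pQ$ is the span of monomials of weight at most $p$. Let
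$$j:H\xrightarrow{\ \cong\ }\Bbbk\oplus U_1=F_1Q$$
be the obvious linear identification. In Theorem D, "extending $\varepsilon$" means $\tau j=\varepsilon$.

The cobracket defines a quadratic, weight-preserving differential $d_0$ on $Q$. The weightwise dual of $L$ is a free graded Lie algebra $\mathbb L$, and $(Q,d_0)$ is its Chevalley–Eilenberg cochain algebra. This gives two facts.

**(Q1)** $(Q,d_0)$ is acyclic in each weight at least $2$. Indeed, the positive-degree homology of a free Lie algebra is its space of generators; see [YL, Lemma 3.3].

**(Q2)** For $w\ge2$, the component $U_{w+1}\to U_1U_w$ of $d_0$ is injective. It is dual to the surjective bracket $\mathbb L_1\otimes\mathbb L_w\to\mathbb L_{w+1}$.

We regard an operation $m_i$ as a linear map $U_i\to\bar H$ of degree one. It determines a coderivation $b_i$ of $L$ lowering weight by $i-1$, and hence a derivation $d_{m_i}$ of $Q$. This derivation maps $U_w$ to $U_{w-i+1}$, vanishes on $U_w$ for $w<i$, and equals $jm_i$ on $U_i$.

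We always take $m_2$ to be the product of $H$, and put
$$b=\sum_{i\ge2}b_i,\qquad d_m=d_0+\sum_{i\ge2}d_{m_i}.$$
On generators, $d_m^2$ is given by $b^2$, and
$$d_mU_w\subset F_wQ\cap Q_{\le w-1}.\tag{2.1}$$

For $2\le k\le\infty$, a *$k$-structure* is a sequence $m=(m_i)_{2\le i\le k}$ with $d_m^2=0$ on $Q_{\le k}$. A *$k$-system* in $A$ is a $k$-structure $m$ with a CDGA map
$$\varphi:(Q_{\le k},d_m)\to A\quad\text{such that}\quad[\varphi j(x)]=x\ \text{ for all }x\in H.$$
An $\infty$-system is exactly a strictly unital minimal $C_\infty$-structure on $H$ with a strictly unital $C_\infty$-quasi-isomorphism to $A$ inducing the marking.

A structure or system is *strict* if $m_i=0$ for $i\ge3$. The counit $\rho:Q\to H$, defined by $\rho j=\mathrm{id}$ and $\rho(U_w)=0$ for $w\ge2$, is a strict $\infty$-system in $H$. The *resolution degree* of a monomial is its weight minus its number of factors. The strict differential lowers resolution degree by exactly one.

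Let $\mathcal G^p$ denote the graded symmetric power and let $E=\ker(\mathcal G^2H\to H)$. There is an isomorphism $\iota:E\to U_2$ of degree $-1$ satisfying
$$d_m\,\iota(x\odot y-1\odot xy)=j(x)j(y)-j(xy)\qquad(x,y\in\bar H)\tag{2.2}$$
[YL, §3.1]. In particular, $j:H\to H^*(Q_{\le k},d_m)$ is an algebra map.

**Lemma 2.1.** *For a $k$-structure and $1\le p\le k$, the map $j:H\to F_pQ$ is a quasi-isomorphism. Hence every $k$-system in $A$ restricts to a quasi-isomorphism $F_pQ\to A$. If $k=\infty$, the same holds with $Q$ in place of $F_pQ$.*

*Proof.* We have $F_1Q=j(H)$. For $p\ge2$, the quotient $F_pQ/F_{p-1}Q$ has differential $d_0$ and is acyclic by (Q1). ∎

**Lemma 2.2.** *Every $k$-system extends to an $\infty$-system.*

*Proof.* It suffices to extend by one step. Let $d'$ be the derivation obtained by setting $m_{k+1}=0$, and let $u\in U_{k+1}$.

The coderivation $b^2$ vanishes on $L_{\le k}$, so it maps $L_{k+1}$ into $L_1$. Thus $d'^2u=j(x)$ for some $x$. Since $d'u\in Q_{\le k}$, the element $\varphi j(x)=d\varphi(d'u)$ is exact. Hence $x=0$.

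Define
$$m_{k+1}(u)=-[\varphi(d'u)].\tag{2.3}$$
Then $d'u+jm_{k+1}(u)$ is a cocycle with exact image in $A$. Define $\varphi$ on a homogeneous basis of $U_{k+1}$ by choosing primitives of these images. ∎

Formula (2.3) is forced in any extension. By the lemma, $A\sim_rB$ means that $A$ and $B$ have $r$-systems with the same structure.

**Lemma 2.3.** *Let $m$ be an $\infty$-structure and let $2\le k<r$. If $y\in F_{r+1}Q$ and $d_my\in Q_{\le k}$, then $y\in Q_{\le r}$.*

*Proof.* Write $y=u+y'$ with $u\in U_{r+1}$ and $y'\in F_{r+1}Q_{\le r}$. Monomials of weight $r+1$ in $y'$ have at least two factors, so monomials of weight $r+1$ in $d_my'$ have at least three. Hence the $U_1U_r$-component of $d_my$ is that of $d_0u$. It vanishes because $r>k$. So $u=0$ by (Q2). ∎

Let $G$ be the group of automorphisms of the graded Lie coalgebra $L$ that restrict to the identity on $L_1$. Its elements are the exponentials of weight-lowering coderivations of degree zero. Its image $G_k$ in $GL(L_{\le k})$ is a finite-dimensional unipotent group, and $G=\varprojlim G_k$.

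The group $G$ acts on the algebra $Q$. The action preserves each $F_pQ$ and $Q_{\le k}$, and fixes $j(H)$ pointwise. So $G_k$ acts on $k$-systems by
$$g(m,\varphi)=(gm,\varphi g^{-1}),\qquad d_{gm}=g\,d_m\,g^{-1}.$$
We use the uniqueness of minimal $C_\infty$-models [K], [LV, §§10.3–10.4, 11.4] in the following form.

**(U)** If equivalent marked CDGAs have $\infty$-systems with structures $m$ and $m'$, then $m'=gm$ for some $g\in G$.

No assumption on $A^0$ is needed here. The algebras $(Q,d_m)$ and $(Q,d_{m'})$ are connected Sullivan algebras, so a single marking-preserving quasi-isomorphism joins them. The nonunital uniqueness theorem then applies to their augmentation ideals.

It follows that the structures of $r$-systems in $A$ form exactly one $G_r$-orbit.

## 3. The doubling theorem

**Lemma 3.1** (compare [MSZ])**.** *Let $B$ be a marked CDGA and let $X$ be a dg $B$-module containing $B$. Suppose $X/B$ has a finite filtration by dg submodules with quotients $B\otimes V$, where each $V$ has zero differential. If $H^N(B)\to H^N(X)$ is injective, then there is a dg $B$-module map $\pi:X\to B$ with $\pi|_B=\mathrm{id}$.*

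*Proof.* By injectivity, there is a chain map $\lambda:X\to\Bbbk[-N]$ whose restriction to $B$ induces $\varepsilon$. Its adjoint is a dg $B$-module map
$$\theta:X\to B^*=\operatorname{Hom}(B,\Bbbk[-N]).$$
On cohomology, $\theta|_B$ is $x\mapsto\varepsilon(x\,\cdot\,)$. It is therefore a quasi-isomorphism, by Poincaré duality.

Since $X/B$ is free as a graded module, every dg module $Y$ gives an exact sequence of complexes
$$0\to\operatorname{Hom}_B(X/B,Y)\to\operatorname{Hom}_B(X,Y)\to\operatorname{Hom}_B(B,Y)\to0.$$
A dg map $B\to Y$ extends to a dg map on $X$ exactly when its connecting class in $H^1\operatorname{Hom}_B(X/B,Y)$ vanishes.

The finite filtration shows that $\operatorname{Hom}_B(X/B,-)$ preserves quasi-isomorphisms. The isomorphism induced by $\theta|_B$ sends the connecting class of $\mathrm{id}_B$ to that of $\theta|_B$. The latter is zero, because $\theta$ extends $\theta|_B$. Hence $\mathrm{id}_B$ extends. ∎

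**Proof of Theorem A.** The implication (1)⇒(2) is trivial, and (4)⇒(3) follows from Lemma 2.2. Put $P=(Q_{\le k},d_m)$.

*(3)⇒(1).* By Lemma 2.2, the common $r$-structure extends to an $\infty$-structure. Call its differential $d$. Let $z\in F_{r+1}P$ be a cocycle. By Lemma 2.1, $z=j(x)+dy$ with $y\in F_{r+1}Q$. By Lemma 2.3, $y\in Q_{\le r}$. Both extended systems are chain maps on $Q_{\le r}$, so $[\varphi z]=x=[\psi z]$.

*(2)⇒(4).* Write $d=d_{\tilde m}$ and
$$W=U_{k+1}\oplus\dots\oplus U_r,\qquad M=P\oplus PW\subset Q_{\le r}.$$
A monomial with two factors from $W$ has weight at least $2k+2>r$. So (2.1) gives $dW\subset M$, and $M$ is a dg $P$-module.

Filter $M/P$ by the submodules generated by $U_{k+1},\dots,U_w$. By (2.1), these are dg submodules, and the successive quotients are $P\otimes U_w$ with differential $d\otimes1$.

Use $\psi$ to form $X=B\otimes_PM$. Then $X/B$ has a filtration with quotients $B\otimes U_w$. The map $y\mapsto1\otimes y$ gives a map of short exact sequences of complexes
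$$
\begin{array}{ccccccccc}
0&\to&F_{r+1}P&\to&F_{r+1}M&\to&F_{r+1}M/F_{r+1}P&\to&0\\
&&\downarrow{\scriptstyle\psi}&&\downarrow&&\downarrow{\scriptstyle q}\\
0&\to&B&\to&X&\to&X/B&\to&0.
\end{array}
$$
On the $w$-th filtration quotient, $q$ is
$$\psi\otimes1:F_{r+1-w}P\otimes U_w\to B\otimes U_w.$$
For $k<w\le r$ we have
$$1\le r+1-w\le r-k\le k.$$
Thus $F_{r+1-w}P=F_{r+1-w}Q$, and each of these maps is a quasi-isomorphism by Lemma 2.1. Hence $q$ is a quasi-isomorphism.

Comparing connecting homomorphisms now gives
$$\ker\big(H^N(B)\to H^N(X)\big)=\psi_*\ker\big(H^N(F_{r+1}P)\to H^N(F_{r+1}M)\big).$$
The map $\varphi_*$ vanishes on the kernel on the right, because $\tilde\varphi$ extends $\varphi$ to $M$. By (2), and since $\varepsilon$ is injective on $H^N$, so does $\psi_*$. Therefore $H^N(B)\to H^N(X)$ is injective.

Lemma 3.1 provides a retraction $\pi:X\to B$. Extend $\psi$ to an algebra map $\tilde\psi$ on $Q_{\le r}=P\otimes\Lambda W$ by setting $\tilde\psi(u)=\pi(1\otimes u)$ for $u\in W$. By $B$-linearity of $\pi$, the map $\tilde\psi$ agrees on $M$ with the chain map $y\mapsto\pi(1\otimes y)$. Since $M$ contains all generators and their differentials, $\tilde\psi$ is a CDGA map. ∎

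**Corollary 3.2.** *Let $r\ge3$ and $k=\lceil r/2\rceil$. As $(m,\varphi)$ ranges over the $k$-systems in $A$, the pairs*
$$\big(m,\ \varepsilon\varphi_*:H^N(F_{r+1}Q_{\le k},d_m)\to\Bbbk\big)$$
*form one $G_k$-orbit $I_r(A)$. We have $I_r(A)=I_r(B)$ if and only if $A\sim_rB$. This holds for all $r$ if and only if $A$ and $B$ are equivalent.*

*Proof.* The set of pairs is $G_k$-stable. Given two $k$-systems in $A$, extend them to $\infty$-systems $(m,\varphi)$ and $(m',\varphi')$, and choose $g$ by (U). The maps $\varphi_*$ and $\varphi'_*g_*$ on $H^*(Q,d_m)$ are both inverse to $j$, so they agree. Restricting to $F_{r+1}Q_{\le k}$ shows that the two pairs lie in one orbit. The second assertion is now Theorem A.

For the last assertion we must show that $A\sim_rB$ for all $r$ implies equivalence. This is known [Lê]; here is a short argument. Fix $\infty$-systems in $A$ and $B$, with structures $m$ and $m'$. Let $X_t\subset G_t$ be the nonempty set of elements carrying $m_{\le t}$ to $m'_{\le t}$. It is a coset of the stabilizer $\exp\mathfrak s_t$ of $m_{\le t}$.

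For fixed $r$, the images of $\mathfrak s_t$ in $\mathfrak s_r$ stabilize, by finite dimensionality. Hence so do the images of $X_t$ in $X_r$. The stable images form a tower of surjections of nonempty sets. An element of its limit is a $g\in G$ with $gm=m'$. This gives the equivalence $A\leftarrow(Q,d_m)\cong(Q,d_{m'})\to B$. ∎

## 4. Arity four

A *cochain choice* $c=(\alpha,\gamma)$ consists of a linear choice of representing cocycles $\alpha:H\to A$ with $\alpha(1)=1$, and a map $\gamma:E\to A$ of degree $-1$ with $d\gamma=\alpha^2|_E$. By (2.2), cochain choices correspond to $2$-systems through $\alpha=\varphi j$ and $\gamma=\varphi\iota$.

Let $E\wedge E$ be the graded antisymmetric square. The tensors of [CN, NN] have domains
$$K=\ker(H\otimes E\to\mathcal G^3H),\qquad\mathcal D(H)=\ker\big(H\otimes(E\wedge E)\to\mathcal G^3H\otimes E\big).$$
The first map is $x\otimes e\mapsto x\odot e$. The second is
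$$x\otimes(e\wedge f)\mapsto(x\odot e)\otimes f-(-1)^{|e||f|}(x\odot f)\otimes e.$$
The tensors $\mathcal T_c:K\to H$ and $\mathcal P_c:\mathcal D(H)\to H$ are induced by
$$x\otimes e\mapsto(-1)^{|x|}\alpha(x)\gamma(e),\qquad x\otimes(e\wedge f)\mapsto(-1)^{|e|}\alpha(x)\gamma(e)\gamma(f).$$

The same formulas with $(j,\iota)$ in place of $(\alpha,\gamma)$ give isomorphisms onto $j(H)U_2$ and $j(H)U_2U_2$. Multiplication embeds $\mathcal G^3H$ in $\Lambda U_1$ via $j$. So the Leibniz rule identifies $K$ and $\mathcal D(H)$ with the cocycles in $j(H)U_2$ and $j(H)U_2U_2$ respectively; see [YL, Proposition 4.2]. Under these identifications, both tensors are $z\mapsto[\varphi z]$.

Let $d$ be the strict differential. By Lemma 2.1 applied to $F_3Q$, it maps $U_3$ onto $K$. Formula (2.3) reads $m_3=-\mathcal T_c\circ d$. Thus $c$ extends to a strict $3$-system exactly when $\mathcal T_c=0$. By [CN, Lemma 2.8],
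$$A\sim_3H\iff\mathcal F_A=0.\tag{4.1}$$

**Proof of Theorem B.** Apply Theorem A with $k=2$ and $r=4$. The complex $F_5Q_{\le2}$ is concentrated in resolution degrees $0$, $1$ and $2$.

In resolution degree $0$ we have $[\varphi z]=\rho(z)$, independently of $c$.

In resolution degree $2$ the cocycles form $\mathcal D(H)$, and $\varphi_*=\mathcal P_c$.

A cocycle $z$ of resolution degree $1$ is exact in $(Q,d)$ by Lemma 2.1. Choosing a primitive of resolution degree $2$ gives
$$z=d\Big(y+\sum p_iu_i\Big),\qquad y\in Q_{\le2},\quad p_i\in\Lambda U_1,\quad u_i\in U_3.$$
Hence $[\varphi z]=\sum(-1)^{|p_i|}\rho(p_i)\,\mathcal T_c(du_i)$. So in this resolution degree $\varphi_*$ and $\mathcal T_c$ determine each other.

Condition (1) of Theorem A therefore says that $\mathcal T_c=\mathcal T_{c'}$ and $\mathcal P_c=\mathcal P_{c'}$. The equalities $\mathcal T_c=\mathcal T_{c'}$ and $\varepsilon\mathcal P_c=\varepsilon\mathcal P_{c'}$ imply condition (2). The theorem follows. ∎

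The group $G_2$ is $\operatorname{Hom}^{-1}(E,H)$. So, by the proof of Corollary 3.2, all possible pairs $(\mathcal T_c,\mathcal P_c)$ for $A$ arise from one choice by the substitutions $\gamma\mapsto\gamma+\alpha\eta$ with $\eta\in\operatorname{Hom}^{-1}(E,H)$.

## 5. The higher tensors

In this section $d$ is the strict differential. Put $V_1=j(H)$ and $V_a=U_a$ for $a\ge2$. For $2\le k<r$, define
$$\mathcal D_{r,k}=\ker d\ \cap\sum_{\substack{a+b+c=r+1\\1\le a,b,c\le k}}V_aV_bV_c,\qquad\mathcal D_r=\mathcal D_{r,\lceil r/2\rceil}.$$
Equivalently, $\mathcal D_{r,k}$ is the space of cocycles of resolution degree $r-2$ in $F_{r+1}Q_{\le k}$.

A strict $k$-system $\varphi$ is *$r$-normalized* if $\varepsilon\varphi_*$ vanishes on $\mathcal D_{i,k}$ for all $k<i<r$. This condition involves only cochains of length at most $k$.

For example, $\mathcal D_4=\mathcal D(H)$, and
$$\mathcal D_5\subset V_1V_2V_3+V_2V_2V_2,\qquad\mathcal D_6\subset V_1V_3V_3+V_2V_2V_3.$$
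Thus $\mathcal P_5$ and $\mathcal P_6$ are cubic expressions in $\alpha$, $\gamma$ and one further map, a primitive of $\alpha\gamma|_K$.

**Lemma 5.1.** *Let $2\le k<r$, and let $\varphi$ and $\psi$ be strict $(r-1)$-systems in $A$ and $B$. If $\varepsilon\varphi_*=\varepsilon\psi_*$ on $\mathcal D_{r,k}$, then $\varepsilon\varphi_*=\varepsilon\psi_*$ on $H^N(F_{r+1}Q_{\le k})$.*

*Proof.* It suffices to treat a cocycle $z\in F_{r+1}Q_{\le k}$ of a single resolution degree $a$. By Lemma 2.1, $z=j(x)+dy$, where $y\in F_{r+1}Q$ has resolution degree $a+1$ and $x=0$ unless $a=0$.

If $a\le r-3$, then $y\in Q_{\le r-1}$, so $[\varphi z]=x=[\psi z]$. If $a=r-2$, the hypothesis applies. If $a\ge r-1$, then $y\in U_{r+1}$, so $y=0$ by Lemma 2.3, and $z=0$. ∎

**Lemma 5.2.** *Let $2\le k\le r\le2k$. A strict $k$-system $\varphi$ extends to a strict $r$-system if and only if it is $(r+1)$-normalized.*

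*Proof.* The counit $\rho$ vanishes in positive resolution degree. If $\varphi$ has a strict extension, Theorem A gives $\varphi_*=\rho_*=0$ on $\mathcal D_{i,k}$ for $k<i\le r$.

For the converse, induct on $r$. The case $r=k$ is trivial. For $r>k$, the inductive hypothesis extends $\varphi$ to a strict $(r-1)$-system. By Lemma 5.1, the restrictions of $\rho$ and $\varphi$ to $Q_{\le k}$ satisfy condition (2) of Theorem A. Condition (4), applied to the extension $\rho|_{Q_{\le r}}$, gives a strict extension of $\varphi$. ∎

We also recall why $\kappa_r(A)$ is well defined. The Harrison differential is $[b_2,-]$. Suppose $b=b_2+b_r+\cdots$ and $b'=b_2+b'_r+\cdots$ come from two $\infty$-systems in $A$. By (U), $b'=e^{\operatorname{ad}\xi}b$ with $\xi=\sum_{i\ge2}\xi_i$, where $\xi_i$ has arity $i$. Modulo arities greater than $r$,
$$b'_r-b_r\equiv\sum_{p\ge0}\frac{(\operatorname{ad}\xi)^p}{(p+1)!}[\xi,b_2].$$
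The lowest-arity term on the right is that of $[\xi,b_2]$. Hence $[\xi,b_2]$ has no terms of arity below $r$, and $b'_r-b_r=[\xi_{r-1},b_2]$ is a coboundary.

**Proof of Theorem C.** Put $k=\lceil r/2\rceil$. Since $r\ge4$, we have $2\le k\le r-2$. The existence statement is Lemma 5.2 with $r-1$ in place of $r$.

Let $\varphi$ and $\psi$ be $r$-normalized $k$-systems in $A$ and $B$. By Lemmas 5.2 and 2.2, they extend to $\infty$-systems whose structures $m$ and $m'$ vanish in arities $3,\dots,r-1$.

Suppose $\kappa_r(A)=\kappa_r(B)$. Choose a coderivation $\xi$ of arity $r-1$ and degree zero with $b'_r-b_r=[\xi,b_2]$. Acting on the first system by $e^\xi$ makes the two structures agree through arity $r$. This action is the identity on $Q_{\le r-2}\supset Q_{\le k}$. So the original $k$-systems satisfy condition (3) of Theorem A, and $\varphi_*=\psi_*$ on $\mathcal D_r$.

Taking $A=B$ proves that $\mathcal P_r(A)$ is independent of $\varphi$. In general, we have shown that equality of the classes $\kappa_r$ implies equality of the tensors, and hence of their top components.

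If $\varepsilon\mathcal P_r(A)=\varepsilon\mathcal P_r(B)$, then Lemma 5.1 and Theorem A give $A\sim_rB$.

Finally, suppose $A\sim_rB$. Then $A$ and $B$ have the same orbit of $r$-structures, so $B$ has an $r$-system with structure $m_{\le r}$. Thus $\kappa_r(B)=[m_r]=\kappa_r(A)$. ∎

For $r=4$, Lemma 5.2 and §4 show that normalization means $\mathcal T_c=0$. So $\mathcal P_4(A)$ is the normalized pentagonal tensor $\mathcal P_A$.

**Corollary 5.3.** *A marked CDGA $A$ is formal if and only if the successively defined tensors $\mathcal F_A,\mathcal P_4(A),\mathcal P_5(A),\dots$ all vanish.*

*If $A=R\otimes\Lambda(u_1,\dots,u_s)$ with $s\ge1$, $dR=0$, $du_i\in R$ and all $|u_i|$ odd, it suffices to check $\mathcal F_A$ and $\mathcal P_r(A)$ for $4\le r\le s+2$.*

*Proof.* The first assertion follows from (4.1), Theorem C and Corollary 3.2.

For the second we use the exterior-length argument of [YL, §5]. The sum of degree and exterior length is a multiplicative grading of $A$ preserved by $d$. The construction of an $\infty$-system can be carried out homogeneously for this grading. A homogeneous operation $m_i$ raises exterior length by $i-2$, so it vanishes for $i>s+2$.

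The hypotheses give $\kappa_3=\dots=\kappa_{s+2}=0$. Eliminate $m_3,\dots,m_{s+2}$ in turn, each time using the homogeneous component of a Harrison primitive. The resulting structure is still homogeneous, and is therefore strict. ∎

The second assertion applies, for example, to principal $T^s$-bundles over formal closed connected oriented manifolds. The cases $s=1$ and $s=2$ are the criteria of Zhou [Z] and of [YL, Theorem 1.4].

## 6. Classification

Assume that $H$ is $(n-1)$-connected. A monomial of weight $w$ with $l$ factors then has degree at least $w(n-1)+l$.

The next proposition is a form of a result of Lê [Lê], who works with cyclic models. We give a direct proof, in the spirit of Stasheff's treatment of the top cell [St].

**Proposition 6.1.** *If $r\ge2$, $N\le(r+2)(n-1)+2$ and $A\sim_rB$, then $A$ and $B$ are equivalent.*

*Proof.* Choose an $\infty$-system $(m,\varphi)$ in $A$ and write $d=d_m$. Suppose $\psi:(Q_{\le w},d)\to B$ is a $w$-system with $w\ge r$. One exists for $w=r$. We modify $\psi$ on $U_w$ and then extend it to $U_{w+1}$.

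For $u\in U_{w+1}$, let $\sigma(u)\in j(H)U_w\cong H\otimes U_w$ be the part of $du$ that involves $U_w$. The map $\sigma$ is injective by (Q2). So there is a functional $\lambda$ on $(H\otimes U_w)^N$ with
$$\lambda\sigma(u)=-\varepsilon[\psi du]\qquad(u\in U_{w+1},\ |u|=N-1).$$
By Poincaré duality, $\lambda(v\otimes u')=\varepsilon(v\,\eta(u'))$ for a degree-zero map $\eta:U_w\to H$.

Add $\psi j\eta$ to $\psi$ on $U_w$. By (2.1), the result is still a $w$-system. It satisfies $[\psi du]=0$ for all $u\in U_{w+1}$ of degree $N-1$.

Every homogeneous $u\in U_{w+1}$ satisfies
$$|u|+1\ge(r+1)(n-1)+2>N-n.$$
By duality, $H^i=0$ for $i>N-n$ with $i\ne N$. Thus $\psi du$ is always exact, and $\psi$ extends to $Q_{\le w+1}$.

Iterate. Each $U_w$ is modified only once, so we obtain an $\infty$-system in $B$ with structure $m$. By Lemma 2.1, $A\leftarrow(Q,d)\to B$ is an equivalence. ∎

**Proof of Theorem D.** Put $P=(Q_{\le k},d_m)$ and $e=(k+1)(n-1)+1$. Then $e\ge4$ and $N\le2e$.

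A monomial of $P$ of weight at least $2k+2$ has at least three factors, so its degree exceeds $N$. Hence $H^N(P)=H^N(F_{2k+1}P)$. The map in the theorem is therefore $A\mapsto I_{2k}(A)$. It is well defined and injective by Corollary 3.2 and Proposition 6.1.

For surjectivity we adapt the realization method of [CN]. Let $(m,\tau)$ be given. Monomials of $P$ of weight greater than $k$ have at least two factors, and so have degree greater than $e$. By Lemma 2.1, $j:H^i\to H^i(P)$ is bijective for $i\le e$.

We construct CDGAs $P=P_{e+1}\subset P_{e+2}\subset\cdots$ with $P_i^0=\Bbbk$ and $P_i^1=0$, such that $j:H\to H^*(P_i)$ is bijective in degrees below $i$. We also construct compatible functionals $\tau_i$ on $H^N(P_i)$, starting with $\tau_{e+1}=\tau$.

Given $(P_i,\tau_i)$, put
$$C=\{z\in H^i(P_i):\tau_i(j(v)z)=0\text{ for all }v\in H^{N-i}\}.$$
The map $j$ is multiplicative on cohomology and $\tau_ij=\varepsilon$. So Poincaré duality shows that $j$ is injective and that $H^i(P_i)=j(H^i)\oplus C$.

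Form $P_{i+1}$ by freely adjoining generators $y_\nu$ of degree $i-1$ whose differentials represent a basis of $C$. In degrees at most $i$, this adds only the span of the $y_\nu$, because $P_i^1=0$ and $2(i-1)>i$. Thus the cohomology is unchanged below degree $i$, and becomes $j(H^i)$ in degree $i$.

It remains to extend $\tau_i$. Since $N-1<2e\le2(i-1)$, an element of $P_{i+1}^{N-1}$ has the form $p+\sum p_\nu y_\nu$ with $p,p_\nu\in P_i$. If its differential lies in $P_i$, then each $p_\nu$ is a cocycle. Its degree is $N-i<i$, so $[p_\nu]\in j(H)$. By the definition of $C$,
$$\tau_i\Big[dp+\sum(-1)^{|p_\nu|}p_\nu\,dy_\nu\Big]=0.$$
So $\tau_i$ vanishes on the kernel of $H^N(P_i)\to H^N(P_{i+1})$, and it extends to a functional $\tau_{i+1}$.

The union $A=\bigcup P_i$ is marked by $j$. The limiting functional on $H^N(A)$ is $\varepsilon$. The inclusion $\varphi:P\to A$ is therefore a $k$-system with $\varepsilon\varphi_*=\tau$. ∎

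**Proof of Corollary E.** Use $f$ to mark the algebras of polynomial forms on $X$ and $Y$ by the same $H$. By Sullivan's theory [FHT, §17], $f$ is realized by a homotopy equivalence of rationalizations exactly when these marked CDGAs are equivalent. By Proposition 6.1 with $r=4$, this holds exactly when they are related by $\sim_4$. Part 1 now follows from Theorem B. Part 2, and injectivity in part 3, follow in the same way from Theorem C.

For surjectivity in part 3, split $H^N(Q_{\le2})=H^N(F_5Q_{\le2})$ by resolution degree. The summands in resolution degrees $0$ and $2$ are $j(H^N)$ and $\mathcal D^{N+2}(H)$.

Given a functional $\chi$ on $\mathcal D^{N+2}(H)$, let $\tau$ be $\varepsilon$, $0$ and $\chi$ in resolution degrees $0$, $1$ and $2$. Theorem D realizes $\tau$ by a $2$-system in some $A$. This system is $4$-normalized. By Theorem C and (4.1), $\mathcal F_A=0$ and $\varepsilon\mathcal P_A=\chi$. ∎

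## 7. Sharpness

We prove Theorem F.

**A relation in a free Lie algebra.** Let $\mathfrak f$ be the ordinary free Lie algebra on $a_0,\dots,a_r$. Write the Chevalley–Eilenberg boundary as
$$\partial(p\wedge q\wedge h)=[p,q]\wedge h-p\wedge[q,h]+q\wedge[p,h],$$
and put $J=\partial(\mathfrak f\wedge\mathfrak f\wedge\mathfrak f_{>k})$. The bracket $\mathfrak f\wedge\mathfrak f\to\mathfrak f$ vanishes on $J$ by the Jacobi identity.

Let $f$ be a Lie monomial and let $h\in\mathfrak f_{>k}$ be homogeneous. The displayed formula and induction on the length of $f$ show that $f\wedge h$ is congruent modulo $J$ to a sum of terms $a_i\wedge\ell_i$ of the same total length. Only letters $a_i$ occurring in $f$ appear as first factors.

Choose a nonzero monomial $f$ of length $k+1$ in $a_0,\dots,a_k$. Choose a nonzero monomial $h$ of length $r-k>k$ in $a_{k+1},\dots,a_r$. Then
$$f\wedge h\equiv\sum_{i\le k}a_i\wedge\ell_i,\qquad h\wedge f\equiv\sum_{i>k}a_i\wedge\ell_i\pmod J,$$
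with $\ell_i\in\mathfrak f_r$. Adding these congruences gives
$$\zeta:=\sum_{i=0}^ra_i\wedge\ell_i\in J,\qquad\text{so}\qquad\sum_{i=0}^r[a_i,\ell_i]=0.\tag{7.1}$$
Some $\ell_i$ is nonzero, since $\sum_{i\le k}[a_i,\ell_i]=[f,h]\ne0$.

**The algebra.** Let $H$ be the cohomology of the connected sum of $r+1$ copies of $S^n\times S^{N-n}$. It has a basis $1,x_i,x_i^*,\omega$, with $|x_i|=n$ and $x_ix_l^*=\delta_{il}\omega$. The other products of positive-degree basis elements vanish, apart from those given by commutativity.

Denote the generators of $\mathbb L$ dual to $x_i,x_i^*,\omega$ by $a_i,a_i^*,a_\omega$. They have degrees $n-1$, $r(n-1)+1$ and $N-1$. Since $n-1$ is even, the $a_i$ generate a copy of $\mathfrak f$.

The product of $H$ is dual to the derivation $a_\omega\mapsto\pm\sum[a_i,a_i^*]$, with one overall sign. Add to it the derivation $a_i^*\mapsto\ell_i$. The sum has square zero by (7.1). It therefore defines an $\infty$-structure $m$ whose only nonzero operations are $m_2$ and $m_r$.

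Put $A=(Q,d_m)$. The inclusion $\varphi:Q_{\le r-1}\to A$ is a strict $(r-1)$-system. On some word in the $x_i$, the operation $m_r$ takes a nonzero value in the span of the $x_i^*$. Since $x_ix_l=0$, the value of any Harrison coboundary on such a word lies in $\bar H\cdot\bar H=\Bbbk\omega$. Hence $\kappa_r(A)\ne0$.

**Equality of $\varphi_*$ and $\rho_*$ on $H^*(Q_{\le k})$.** Both maps are algebra homomorphisms left inverse to $j$. By Poincaré duality, it suffices to compare them in degree $N$.

Give $x_i$, $x_i^*$ and $\omega$ *levels* $1$, $r$ and $r+1$, and extend level additively to $Q$. The differentials and both maps preserve level. Since $H^N$ has level $r+1$, only cocycles of that level matter.

In level $r+1$, the complex $Q_{\le k}$ is a direct sum of two subcomplexes. The first is spanned by monomials involving some $x_i^*$ or $\omega$. It lies in $F_2Q$, where the two maps agree on cohomology by Lemma 2.1. The second involves only the letters $x_i$, and lies in the Chevalley–Eilenberg cochain algebra of $\mathfrak f$.

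Let $z$ be a cocycle of degree $N$ in the second subcomplex. It has weight $r+1$, so its degree forces it to be cubic. By (Q1) for $\mathfrak f$, we have $z=d_0v$ for a quadratic element $v$ of weight $r+1$ in the letters $x_i$. Then $d_mv=z+d_{m_r}v$.

Only the $U_1U_r$-component $\sum j(x_i)u_i$ of $v$ contributes to $d_{m_r}v$. Therefore
$$[\varphi z]=-[d_{m_r}v]=\pm\sum_i\langle u_i,\ell_i\rangle\,\omega=\pm\langle v,\zeta\rangle\,\omega.$$
By (7.1), $\zeta=\partial\theta$ with $\theta\in\mathfrak f\wedge\mathfrak f\wedge\mathfrak f_{>k}$. Hence $\langle v,\zeta\rangle=\pm\langle z,\theta\rangle=0$, because $z\in Q_{\le k}$. Also $\rho(z)=0$, since $z$ has positive resolution degree. This proves $\varphi_*=\rho_*$.

Finally, $N$ is odd and greater than $5$. Every simply connected rational CDGA with Poincaré duality in such a dimension models a closed simply connected smooth manifold [Su, Theorem 13.2]. This completes the proof of Theorem F. ∎
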